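\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spinc}{\operatorname{Spin}^c}
\newcommand{\frks}{{\mathfrak s}}
\newcommand{\frkt}{{\mathfrak t}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Twisting, correction terms, and quasi-alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $D$ divisible by a square larger than $9$, we construct infinitely many thin, hyperbolic knots of determinant $D$ that have the homological invariants of one quasi-alternating knot, but that no rational tangle replacement makes quasi-alternating. We show that twisting through links with L-space branched double-covers can reach no other determinant. We also prove Greene's finiteness conjecture within every twist family of constant determinant whose covers are L-spaces. These results rest on an exact formula for the effect of a half-twist on the correction terms.
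\end{abstract}

\maketitle

\section{Introduction.}

Ozsv\'ath and Szab\'o introduced quasi-alternating (QA) links by means of a recursion that all non-split alternating links satisfy \cite{OSbranch}.

\begin{definition}
The unknot is QA. A link $L$ is QA if some diagram of it has a crossing whose two resolutions $L_0,L_1$ are QA and satisfy $\det(L)=\det(L_0)+\det(L_1)$. No other links are QA.
\end{definition}

By the {\em homological invariants} of a knot we mean three bigraded groups: reduced Khovanov homology and reduced odd-Khovanov homology over $\bZ$, and knot Floer homology over $\bZ/2\bZ$. A knot is {\em thin} if each of them is free over its coefficient ring and lies on one diagonal. QA knots are thin \cite{MO,ORS}, but Greene showed that the thin knot $11^n_{50}$ is non-QA \cite{Greene}. Greene and Watson then found an infinite family of thin, hyperbolic, non-QA knots with identical homological invariants, all of determinant $25$ \cite{GW}. Marengon obtained infinite families of thin, non-QA knots with identical invariants and determinant $\alpha^2$, for each odd $\alpha\ge5$ \cite{Marengon}.

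We remove the restriction to square determinants and strengthen the conclusion. Write $\Br(L)$ for the branched double-cover of $L$.

\begin{theorem}\label{thm:main}
Let $D$ be a positive odd integer divisible by the square of an integer $\alpha\geq5$. There are infinitely many thin, hyperbolic knots $K$ of determinant $D$, all with the homological invariants of a single QA knot, such that
\begin{enumerate}
\item $\Br(K)$ bounds no definite $4$-manifold with trivial first homology, of either sign and of any second Betti number; and
\item $K$ is not QA, and is not obtained from a QA link by replacing one rational tangle with another.
\end{enumerate}
\end{theorem}

These knots, like the earlier ones, come from twisting pairs of strands. We analyse that operation in general.

\begin{definition}
A {\em site} of a link $L$ is a ball $D^2\times I$ that meets $L$ in two vertical strands. Given disjoint sites $B_1,\dots,B_k$ and $n\in\bZ^k$, insert $n_i$ half-twists in $B_i$ for each $i$, using the same handedness at all sites. The resulting links $L_n$ form a {\em twist family}. The {\em resolution} of $L_n$ at $B_i$ has a cap and a cup in place of the two strands. The family is an {\em L-space family of determinant $D$} if every $\Br(L_n)$ is an L-space and every $\det(L_n)$ equals $D$.
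\end{definition}

For example, links of constant determinant $D>0$ with thin Khovanov homology over $\bZ/2\bZ$ satisfy this condition \cite{OSbranch}. Greene conjectured that there are finitely many QA links of each determinant \cite[Conjecture 3.1]{Greene}. We do not settle the conjecture, but we prove it within every L-space family.

\begin{theorem}\label{thm:finite}
An L-space family of determinant $D$ contains finitely many QA links, up to isotopy. The number of their branched double-covers, up to homeomorphism, is bounded in terms of $D$ alone.
\end{theorem}

\begin{corollary}\label{crl:split}
If the resolution of every member of a twist family at every site is a split link, then the family contains finitely many QA links.
\end{corollary}

Qazaqzeh treated twisting at a single site by means of the Jones polynomial \cite{Qazaqzeh}. With two or more sites, that polynomial can be constant on an infinite subfamily. Finiteness for Kanenobu's knots is due to Qazaqzeh and Chbili, who used the $Q$-polynomial \cite{QC}; see also \cite{Teragaito}.

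The same analysis shows that Theorem \ref{thm:main} covers exactly the determinants that L-space families can supply.

\begin{theorem}\label{thm:sharp}
If an L-space family of knots of determinant $D$ contains infinitely many distinct knots with the same Jones polynomial, then $D$ is divisible by the square of an integer $\alpha\geq5$.
\end{theorem}

It also gives an explicit bound for Kanenobu's knots $K_{p,q}$ \cite{Kanenobu}, indexed by half-twists as in \cite{GW}.

\begin{theorem}\label{thm:explicit}
If $K_{p,q}$ is QA, then $|3p+2q|\leq8$ and $|2p+3q|\leq8$.
\end{theorem}

Thus the knots $K_{-10n,10n+3}$, shown to be non-QA for $n\gg0$ in \cite{GW}, are non-QA for all $n\geq0$.

Here is an outline of the argument. Greene and Watson observed that the correction terms of $\Br(L)$ are bounded in terms of $\det(L)$ when $L$ is QA. They, and later Marengon, violated this bound by calculating Turaev torsion from a group presentation. We show instead that a half-twist changes each correction term by $y(1-y)$, where $y\in[0,1)$ records a linking number with the curve along which one twists. A Fourier series argument shows that the contributions of different sites can cancel only when two of these curves are homologous up to sign. In that case the Thurston norm forces the two sites to be parallel. The curves span an isotropic subgroup of the first homology, which accounts for the square factor of $D$.

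Section \ref{s:formula} proves the twisting formula. Section \ref{s:finite} deduces Theorem \ref{thm:finite}, Corollary \ref{crl:split} and Theorem \ref{thm:sharp}. Section \ref{s:knots} constructs the knots, and Section \ref{s:definite} proves Theorems \ref{thm:main} and \ref{thm:explicit}.

\section{A twisting formula.}\label{s:formula}

All $4$-manifolds are smooth, compact and oriented, and Heegaard Floer homology is taken over $\bZ/2\bZ$. We use the following facts about the correction terms $d(Y,\frkt)$.

\begin{theorem}[Ozsv\'ath-Szab\'o, Greene-Watson]\label{thm:background}\leavevmode
\begin{enumerate}
\item If $W$ is a negative definite cobordism from $Y$ to $Y'$, both rational homology spheres, and $b_1(W)=0$, then
\[ 4d(Y',\frks|Y')-4d(Y,\frks|Y)\geq c_1(\frks)^2+b_2(W)\]
for all $\frks\in\spinc(W)$ \cite[Section 9]{OSgrading}.
\item If $L$ is QA, then $\Br(L)$ is an L-space, and with either orientation it bounds a negative definite $4$-manifold with $H_1=0$ \cite{OSbranch}, \cite[Theorem 4]{GW}.
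\item If $L$ is QA, then $|d(\Br(L),\frkt)|\leq C(\det L)$ for all $\frkt$, where $C$ is a universal function \cite[Proposition 3]{GW}.\qed
\end{enumerate}
\end{theorem}

The two-sided forms of (2) and (3) follow from the cited statements because the mirror image of a QA link is QA.

\subsection{Twist families as Dehn fillings.}
In this section, $L_n$ is a twist family with $\det(L_n)=D>0$ for all $n$, and $Y_n=\Br(L_n)$. Let $N$ be the branched double-cover of the complement of the sites. Its boundary consists of tori $T_1,\dots,T_k$.

The {\em equator} of $B_i$, which encircles both strands, lifts to two curves on $T_i$ of a slope $\lambda_i$. Filling along $\lambda_i$ corresponds to resolving at $B_i$. The manifold $Y_n$ is the filling of $N$ along the slopes $\mu_i+n_i\lambda_i$, where $\mu_i$ meets $\lambda_i$ once. Reversing the handedness only replaces $n$ by $-n$. We may therefore assume that, for every $i$, the slopes $\lambda_i,\mu_i,\mu_i+\lambda_i$ occur in this cyclic order in the surgery exact triangle.

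\begin{lemma}\label{lem:homology}
Each $\lambda_i$ is torsion in $H_1(N)$, and the torsion of $H_1(N)$ injects into the first homology of every rational homology sphere filling of $N$. The subgroup $A$ generated by the $\lambda_i$ is isotropic for the linking form of $Y_n$. In particular, $|A|^2$ divides $D$.
\end{lemma}

\begin{proof}
The classes $\mu_i$ span $H_1(N;\bQ)$, which has dimension at least $k$, so they form a basis. Write $\lambda_i=\sum_j\ell_{ij}\mu_j$. The matrix $\ell$ is a linking matrix, hence symmetric, and
\[ |H_1(Y_n)|=D\cdot|\det(I+\operatorname{diag}(n)\,\ell)|.\]
The determinant on the right is a polynomial in $n$ with values $\pm1$ on $\bZ^k$, so it is constant. Its other coefficients are the principal minors of $\ell$. A symmetric matrix whose principal minors of sizes $1$ and $2$ vanish is zero, so each $\lambda_i$ is torsion.

The filling slopes of a rational homology sphere are independent in $H_1(N;\bQ)$, so their span contains no non-zero torsion class. This gives the injectivity. A multiple of $\lambda_i$ bounds a surface in $N$, and this surface misses the core of the $j$th filling torus, which is homologous to $\pm\lambda_j$. Hence $\lk(\lambda_i,\lambda_j)=0$ for all $i,j$.
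\end{proof}

Let $w_i$ be the order of $\lambda_i$, and choose $z_i\in H_2(N,T_i)$ with $\partial z_i=w_i\lambda_i$. When $T_i$ is filled along $\lambda_i$, this class caps off to a closed class $\hat z_i$. Given $\frkt\in\spinc(Y_n)$, extend $\frkt|N$ over that filling to a spin$^c$ structure $\frkt'$, and set
\[ y_i(\frkt)=\frac{\langle c_1(\frkt'),\hat z_i\rangle}{2w_i}\in\tfrac1{w_i}\bZ\big/\bZ.\]
The numerator is even, and another extension changes it by a multiple of $2w_i$. Thus $y_i(\frkt)$ depends only on $\frkt|N$. Conjugation negates it, and
\begin{equation}\label{e:affine}
y_i(\frkt+\operatorname{PD}(h))=y_i(\frkt)\pm\lk(h,\lambda_i),\qquad h\in H_1(Y_n),
\end{equation}
with a sign independent of $h$. Let $f$ be the function of period $1$ given by $f(y)=y(1-y)$ for $0\leq y\leq1$. Note that $y(1-y)\leq f(y)$ for every real $y$.

\subsection{The effect of a half-twist.}
Let $e_1,\dots,e_k$ be the standard basis of $\bZ^k$.

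\begin{proposition}\label{prp:formula}
Suppose that the branched double-cover of the resolution of $L_n$ at $B_i$ contains a non-separating sphere. Then $Y_n$ is an L-space if and only if $Y_{n+e_i}$ is. In that case there is a bijection $\phi\colon\spinc(Y_n)\to\spinc(Y_{n+e_i})$, preserving the restriction to $N$, such that
\[ d(Y_{n+e_i},\phi(\frkt))=d(Y_n,\frkt)+f(y_i(\frkt)).\]
\end{proposition}

\begin{proof}
Write $Y=Y_n$, $Y'=Y_{n+e_i}$, $w=w_i$, $\lambda=\lambda_i$ and $\mu=\mu_i+n_i\lambda_i$. Let $Y''$ be the cover of the resolution. Let $W\colon Y\to Y'$ and $W''\colon Y''\to Y$ be the $2$-handle cobordisms in the surgery triangle.

The attaching circle of $W$ has order $w$. Hence $H_2(W)$ is generated by the class $S$ obtained by capping off $z_i$ with $w$ copies each of the meridian discs for $\mu+\lambda$ and $-\mu$. The three meridian discs for $\lambda$, $\mu$ and $\mu+\lambda$ combine to give the class of the exceptional sphere $E\subset W''\cup W$. It satisfies $E^2=-1$ and $E\cdot\hat z_i=0$, and we have $S=\hat z_i\pm wE$. In particular, $S^2=-w^2$.

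For $\frks\in\spinc(W)$, define $\eta(\frks)$ by $\langle c_1(\frks),S\rangle=w(2\eta(\frks)-1)$. Then
\[ \frac{c_1(\frks)^2+1}4=\eta(\frks)\,(1-\eta(\frks)).\]
Extend $\frks$ over $W''$. Since its first Chern class is odd on $E$, we find that $\eta(\frks)\equiv y_i(\frks|Y)\pmod1$.

The extensions to $W$ of a given spin$^c$ structure on $Y$ form a torsor over $H^2(W,Y)\cong\bZ$, whose generator changes $\eta$ by $\pm1$. The same holds for $Y'$. So the set $\{\frks : 0\leq\eta(\frks)<1\}$ restricts bijectively to both $\spinc(Y)$ and $\spinc(Y')$. This defines $\phi$, and Theorem \ref{thm:background}(1) gives
\begin{equation}\label{e:lower}
d(Y',\phi(\frkt))\geq d(Y,\frkt)+f(y_i(\frkt)).
\end{equation}

Now take coefficients in the Novikov field $\bK$, twisted by the curve $\mu$. The surgery triangle remains exact \cite[Theorem 3.1]{AP}. Since $b_1(Y'')=1$, the curve $\mu$ has non-zero intersection number with the non-separating sphere, so the twisted homology of $Y''$ vanishes \cite[Proposition 2.2]{AP}. We obtain a $U$-equivariant isomorphism
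\[ F\colon\HF^+(Y)\otimes\bK\longrightarrow\HF^+(Y')\otimes\bK,\]
which is a sum of the cobordism maps $F_{W,\frks}$ weighted by units of $\bK$. This proves the first assertion.

Suppose that both manifolds are L-spaces. The kernel of $U$ then has one generator for each spin$^c$ structure, lying in degree $d$. The matrix of $F$ on this kernel has non-zero determinant. So there is a bijection $\pi\colon\spinc(Y)\to\spinc(Y')$ such that, for each $\frkt$, some $F_{W,\frks}$ carries the generator for $\frkt$ to the generator for $\pi(\frkt)$. That map has degree $(c_1(\frks)^2+1)/4$, so
\[ d(Y',\pi(\frkt))=d(Y,\frkt)+\eta(\frks)(1-\eta(\frks))\leq d(Y,\frkt)+f(y_i(\frkt)).\]
Summing over $\frkt$ shows that every inequality \eqref{e:lower} is an equality.
\end{proof}

\section{Finiteness.}\label{s:finite}

In this section, $L_n$ is an L-space family of determinant $D$, except in the proof of Corollary \ref{crl:split}.

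\subsection{Planar surfaces.}
We need two results on Dehn filling.

\begin{theorem}[Rasmussen-Rasmussen, Gillespie]\label{thm:planar}
Let $Z$ be a rational homology solid torus whose rational longitude $\lambda$ has order $w$, and let $\mu$ meet $\lambda$ once. If $Z(\mu+n\lambda)$ is an L-space for all $n\in\bZ$, then $w$ coherently oriented copies of $\lambda$ bound a connected planar surface in $Z$.\qed
\end{theorem}

Indeed, the L-space slopes form either a closed interval missing $\lambda$ or the whole complement of $\lambda$ \cite[Theorem 1.6]{RR}. The first case is excluded because the slopes $\mu+n\lambda$ converge to $\lambda$. In the second case $Z$ has genus zero \cite[Theorem 1.1]{Gillespie}.

\begin{theorem}[Sela \cite{Sela}, Baker-Taylor {\cite[Theorem 1.1]{BT}}]\label{thm:norm}
Let $X$ be a compact, connected, orientable, irreducible $3$-manifold bounded by tori, other than $T^2\times I$ or a cable space, and let $T$ be a boundary component. For all but finitely many slopes on $T$, filling preserves the Thurston norm of every class in $H_2(X,\partial X- T)$.\qed
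\end{theorem}

By Theorem \ref{thm:planar}, the cover of every resolution in our family contains a non-separating sphere. Repeated use of Proposition \ref{prp:formula} gives bijections $\phi_n\colon\spinc(Y_0)\to\spinc(Y_n)$, preserving the restriction to $N$, with
\begin{equation}\label{e:formula}
d(Y_n,\phi_n(\frkt))=d(Y_0,\frkt)+\sum_{i=1}^kn_i\,f(y_i(\frkt)).
\end{equation}

We next show that a site is redundant if its class in $A$ is zero or is repeated.

\begin{proposition}\label{prp:redundant}
Let $v=e_i$ if $\lambda_i=0$ in $A$, or let $v=e_i-e_j$ if $i\neq j$ and $\lambda_i=\pm\lambda_j\neq0$ in $A$. Then, for all $n$, the manifold $Y_{n+v}$ is homeomorphic to $Y_n$, and the link $L_{n+2v}$ is isotopic to $L_n$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda_i=0$, and fill all the tori but $T_i$ according to $n$. By Theorem \ref{thm:planar}, $\lambda_i$ bounds a disc in the result. Twisting along this disc gives $Y_{n+e_i}\cong Y_n$. By the equivariant Dehn lemma \cite{MY}, the two lifts of the equator bound disjoint discs exchanged by the covering involution. They project to a disc outside $B_i$ that misses the link and is bounded by the equator. Twisting along it removes a full twist from $B_i$.

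Suppose now that $\lambda_i=\pm\lambda_j$ has order $w\geq2$. Fill all the tori but $T_i$ and $T_j$ according to $n$. Call the result $X$, and let $\iota$ be its covering involution.

We first reduce to the case that $X$ is irreducible. The link $L_n$ is non-split, since $D>0$. A sphere that misses $B_i\cup B_j$ and meets $L_n$ twice cannot separate $B_i$ from $B_j$: if it did, then $\lambda_i$ and $\lambda_j$ would lie in different direct summands of $H_1(X)$. Any such sphere therefore cuts off a connected summand of $L_n$ away from the two sites. Remove all of these summands. By the equivariant sphere theorem \cite{KT}, $X$ becomes irreducible, and its fillings along the slopes of the family remain L-spaces. The annulus that we construct will miss the branch set, so the summands can be restored afterwards.

The manifold $X$ is not $T^2\times I$ or a cable space, because $\lambda_i$ is torsion. After filling $T_j$ along any slope $\mu_j+l\lambda_j$, the class $z_i$ has Thurston norm at most $w-2$, by Theorem \ref{thm:planar}. By Theorem \ref{thm:norm}, the same bound holds in $X$. It holds for $z_j$ by symmetry.

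Choose $z\in H_2(X,\partial X)$ with $\partial z=\lambda_i\mp\lambda_j$. The boundary map is injective on $H_2(X,\partial X)$, since $X$ embeds in a rational homology sphere. Hence $wz=z_i\mp z_j$, and the norm of $z$ is at most
\[ 2(w-2)/w<2.\]
Represent $z$ by a norm-minimizing surface with one boundary curve on each torus. Both curves lie on the same component, since $\lambda_i\neq0$. That component has even Euler characteristic greater than $-2$, so it is an annulus. Twisting along it gives $Y_{n+v}\cong Y_n$.

The annulus is essential, and $X\neq T^2\times I$. So $T_i$ and $T_j$ lie in one Seifert piece of the JSJ decomposition of $X$, with $\lambda_i$ and $\lambda_j$ as fibres. We may take this piece and its fibration to be $\iota$-invariant \cite[Theorems 2.2 and 8.6]{MS}. The induced involution of the base orbifold reflects the two boundary circles corresponding to $T_i$ and $T_j$. In the quotient of the base, join the images of these circles by an embedded arc that avoids the singular locus. Lift the arc to the base, and let $R$ be the vertical annulus over the lift. Then $R\cap\iota(R)=\emptyset$. Thus $R$ projects to an annulus that misses the link and joins the equators of $B_i$ and $B_j$. Twisting along this annulus moves a full twist from one site to the other.
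\end{proof}

\subsection{Independence of the remaining sites.}

\begin{lemma}\label{lem:independent}
Let $H$ be a finite abelian group, and let $\chi_1,\dots,\chi_r\colon H\to\bQ/\bZ$ be non-zero homomorphisms with $\chi_i\neq\pm\chi_j$ for $i\neq j$. Let $\epsilon_i\in\chi_i(H)$. Then the functions $f(\chi_i+\epsilon_i)$ on $H$ are linearly independent.
\end{lemma}

\begin{proof}
Write $\mathbf e(y)=\exp(2\pi\sqrt{-1}\,y)$. We use the Fourier series
\[ f(y)=\frac16-\frac1{2\pi^2}\sum_{m\neq0}\frac{\mathbf e(my)}{m^2}.\]
Suppose that $\sum_jc_jf(\chi_j+\epsilon_j)=0$ is a non-trivial relation. Let $w$ be the largest order of a $\chi_j$ with $c_j\neq0$. Among the $\chi_j$ of order $w$, choose $\chi_i$ with $|c_i|$ maximal. The coefficient of the character $\mathbf e(\chi_i)$ in the relation gives
\[ \sum_{(j,m)\,:\,m\chi_j=\chi_i}\frac{c_j\,\mathbf e(m\epsilon_j)}{m^2}=0.\]
In a non-zero term, $\chi_j$ has order exactly $w$ and $m$ is a unit modulo $w$.

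If $w=2$, then $j=i$ and $m$ is odd. All the terms then have the same sign, which is impossible. If $w>2$, then each value of $|m|$ occurs in at most one non-zero term, because $\chi_j=m^{-1}\chi_i$. The term with $|m|=1$ has modulus $|c_i|$. Hence
\[ |c_i|\leq|c_i|\sum_{m\geq2}m^{-2}<|c_i|,\]
a contradiction.
\end{proof}

By \eqref{e:affine} and the non-degeneracy of the linking form, the lemma applies to the functions $f(y_i)$ for any set of sites whose classes $\lambda_i$ are non-zero and distinct up to sign.

\subsection{Consequences.}
Choose a set $I$ of sites containing exactly one representative of each non-zero class $\pm\lambda_i$. By Proposition \ref{prp:redundant}, every $Y_n$ is homeomorphic to one with $n_i=0$ for $i\notin I$. Likewise, every $L_n$ is isotopic to one with $n_i\in\{0,1\}$ for $i\notin I$. Call the latter indices $n$ {\em reduced}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
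If $L_n$ is QA and $n$ is reduced, then Theorem \ref{thm:background}(3) and \eqref{e:formula} bound the function $\sum_{i\in I}n_if(y_i)$. By Lemma \ref{lem:independent}, there are finitely many such $n$.

For the second assertion, let $n$ and $n'$ be supported on $I$, and suppose that $Y_n$ and $Y_{n'}$ are covers of QA links. Then
\[ \Big|\sum_{i\in I}(n_i-n_i')f(y_i)\Big|\leq2C(D).\]
Given $D$, there are finitely many possibilities for the group $H_1(Y_0)$ together with the affine functions $y_i$, $i\in I$. Lemma \ref{lem:independent} therefore bounds $n-n'$ in terms of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:split}]
We may assume that some member is QA. Every resolution has determinant zero, so the determinant is a non-zero constant on the family. The cover of a split link contains a non-separating sphere, so Proposition \ref{prp:formula} shows that every $Y_n$ is an L-space. Now apply Theorem \ref{thm:finite}.
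\end{proof}

\begin{lemma}\label{lem:signature}
In a twist family of knots of constant determinant, the resolution at a site is the oriented resolution of any crossing in that site, and $L_{n+2e_i}$ has the same signature as $L_n$.
\end{lemma}

\begin{proof}
The resolution has determinant zero by Lemma \ref{lem:homology}. It therefore has two components, and so it is the oriented resolution. By the skein relation, the Conway-normalized value $\Delta(-1)$ is the same for $L_n$ and $L_{n+2e_i}$. Its sign determines the signature modulo $4$. The two knots differ by a crossing change, so their signatures differ by at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:homology}, it suffices to show that $|A|\geq5$. Otherwise $|A|$ is $1$ or $3$, since $D$ is odd, and $I$ has at most one element. If $I$ is empty, then the family contains finitely many knots. So suppose that $I=\{i\}$.

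The mean of the correction terms of an L-space is determined by its Casson-Walker invariant \cite{Rustamov}. For $\Br(K)$, that invariant is determined by the Jones polynomial and signature of $K$ \cite{Mullins}; see \cite[Theorems 12 and 13]{GW} for both formulas. By Lemma \ref{lem:signature}, only finitely many signatures occur in the family. So fixing the Jones polynomial leaves finitely many values for the mean. Since $f(y_i)$ has positive mean, \eqref{e:formula} leaves finitely many reduced $n$, contrary to hypothesis.
\end{proof}

\section{Generalized Kanenobu knots.}\label{s:knots}

Write $D=\alpha^2m$, with $\alpha\geq5$ and $m$ odd. Let $J$ be a twist knot with $\Br(J)=\pm L(\alpha,2)$. Present $J$ as a $4$-plat whose fourth strand is straight and whose first three strands carry a braid $\beta$.

Take six vertical strands. Put $\beta$ on strands $1,2,3$, and put its reflection in the central vertical plane on strands $4,5,6$. Join strand $3$ to strand $4$ by a cap at the top and by a cup at the bottom. Above the cap, attach a rational tangle of slope $r$ to the ends $1,2,5,6$. Below the cup, attach one of slope $s$. Slope $0$ joins $1$ to $2$ and $5$ to $6$, and slope $\infty$ joins $1$ to $6$ and $2$ to $5$. Adding $1$ to a slope inserts a half-twist between strands $2$ and $5$, with the same handedness at the top and the bottom.

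Call the resulting link $K(r,s)$. For integer slopes, these are the knots studied by Watson \cite{Watson} and Marengon \cite[Figure 1]{Marengon}, and $\alpha=5$ gives Kanenobu's knots $K_{p,q}$. We record four properties.

\begin{enumerate}
\item[(a)] $K(r,s)$ has bridge number at most $3$, since a horizontal sphere cuts it into two trivial $3$-string tangles.
\item[(b)] $K(0,0)$ is the connected sum of $J$ and its mirror image. The knot $K(0,1)$ is a Montesinos knot made from two rational tangles and a single crossing, so it is $2$-bridge. Both knots are alternating.
\item[(c)] If either tangle has slope $\infty$, then $\beta$ cancels against its reflection through the three nested arcs. The result is the split union of an unknot with the closure of the other tangle by the tangle $\infty$. In particular, $K(\infty,q)$ and $K(p,\infty)$ are $2$-component unlinks for $p,q\in\bZ$.
\item[(d)] $\det K(p,q+1/l)=l\alpha^2$ for $p,q\in\bZ$ and $l\geq1$. Indeed, (b) and (c) give $\det K(p,q)=\alpha^2$. By Lemma \ref{lem:homology}, the slope $\infty$ is torsion, so the determinant scales with the distance of the filling slope from $\infty$.
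\end{enumerate}

The knots $K(p,q+1/m)$ form a twist family of determinant $D$ with two sites. By (c), the resolution at either site is the split union of an unknot with one and the same $(2,\pm m)$-torus knot $T$. We will use the subfamily
\[ K_j=K(2j,\,-2j+1/m),\qquad j\geq0.\]

\subsection{Homological invariants.}
The next lemma is due to Watson \cite{Watson}, Greene and Watson \cite{GW}, and Hedden and Watson \cite{HW}; see \cite[Theorem 5]{Marengon}. We recall the proof in the form that we need.

\begin{lemma}\label{lem:integer}
For $p,q\in\bZ$, the knots $K(p,q)$ and $K(p+2,q-2)$ have identical homological invariants.
\end{lemma}

\begin{proof}
By (c), each site lies along the band of a band sum of two unknots. Adding a full twist to such a band preserves knot Floer homology \cite[Theorem 1]{HW}.

Let $H^i$ denote either reduced Khovanov theory in homological degree $i$. It suffices to compare $K=K(p,q)$ with $K'=K(p+1,q-1)$. Each of $K(p+1,q)$ and $K(p,q-1)$ is obtained from $K$, and also from $K'$, by adding a crossing whose oriented resolution is the unlink $U$. The crossing is positive for one of these knots, $X_+$, and negative for the other, $X_-$. Since $U$ has linking number zero, the skein exact sequences read
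\begin{gather*}
H^i(U)\to H^i(K)\to H^{i+1}(X_+)\to H^{i+1}(U),\\
H^{i-1}(U)\to H^{i-1}(X_-)\to H^i(K)\to H^i(U).
\end{gather*}
The same sequences hold for $K'$, with the same shifts in the quantum grading.

The homology of $U$ is free and lies in degree $0$. Hence $H^i(K)\cong H^i(K')$ for $i\neq0$, and both $H^0(K)$ and $H^0(K')$ have the torsion of $H^{-1}(X_-)$. Either sequence shows that $K$ and $K'$ have the same graded Euler characteristic, so the ranks in degree $0$ agree as well.
\end{proof}

Call a link {\em $\sigma$-thin} if its three homology groups are free and lie on the diagonal prescribed by its signature, as in \cite{MO}. Non-split alternating links are $\sigma$-thin. We use the inductive step in the proof that QA links are thin.

\begin{theorem}[{\cite{MO}, \cite[Section 5]{ORS}}]\label{thm:MO}
Suppose that the resolutions $L_0,L_1$ of a crossing of $L$ are $\sigma$-thin, have non-zero determinants, and satisfy $\det(L)=\det(L_0)+\det(L_1)$. Then $L$ is $\sigma$-thin.\qed
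\end{theorem}

\begin{proposition}\label{prp:thin}
The knot $K_0$ is QA. Every $K_j$ is thin and has the same homological invariants as $K_0$.
\end{proposition}

\begin{proof}
By (b) and Lemmas \ref{lem:signature} and \ref{lem:integer}, the knots $K(2j,-2j)$ and $K(2j,-2j+1)$ are $\sigma$-thin. For $l\geq2$, the link $K(2j,-2j+1/l)$ has a crossing with resolutions $K(2j,-2j)$ and $K(2j,-2j+1/(l-1))$. The determinants add, by (d). Induction on $l$ shows that $K_j$ is $\sigma$-thin, by Theorem \ref{thm:MO}, and that $K_0$ is QA.

The invariants of a $\sigma$-thin knot are determined by its signature and its Alexander and Jones polynomials. The signature of $K_j$ is constant, by Lemma \ref{lem:signature}. The oriented resolution at either site is the split union of $T$ and an unknot, so a full twist preserves the Alexander polynomial. By the skein relation, a full twist multiplies $V_K(t)-V_T(t)$ by $t^{\pm2}$, where $V$ is the Jones polynomial. The sign of the exponent is the same at both sites. Passing from $K_j$ to $K_{j+1}$ adds opposite full twists at the two sites, so it preserves the Jones polynomial.
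\end{proof}

\subsection{Correction terms.}

\begin{lemma}\label{lem:classes}
In the family $K(p,q+1/m)$, the class $\lambda_1$ has order $\alpha$, and $\lambda_2=u\lambda_1$ with $u\equiv\pm2^{\pm1}\pmod\alpha$.
\end{lemma}

\begin{proof}
Both curves lie in the cover of the complement of the two rational tangles. By Lemma \ref{lem:homology}, we may compute in any rational homology sphere filling of that manifold. We choose $\Br(K(0,0))=\Br(J)\#-\Br(J)$.

Here $\lambda_1$ is isotopic to the lift of the symmetric arc joining the two outer caps. Half of this arc is the upper tunnel of $J$, which lifts to the core $c_1$ of one Heegaard solid torus of $\Br(J)$. Thus $\lambda_1$ is the class $(c_1,-\bar c_1)$, where the bar denotes the reflection. Likewise $\lambda_2=\pm(c_2,-\bar c_2)$, where $c_2$ is the other core. In $H_1(L(\alpha,2))$, the class $c_1$ is a generator and $c_2=\pm2^{\pm1}c_1$.
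\end{proof}

\begin{proposition}\label{prp:unbounded}
As $j\to\infty$, the largest correction term of $\Br(K_j)$ tends to $+\infty$ and the smallest tends to $-\infty$.
\end{proposition}

\begin{proof}
All resolutions are split and $K_0$ is QA. By Proposition \ref{prp:formula}, the knots $K(p,q+1/m)$ form an L-space family. By \eqref{e:formula}, the correction terms of $\Br(K_j)$ are
\[ d(\Br(K_0),\frkt)+2j\,\big(f(y_1(\frkt))-f(y_2(\frkt))\big).\]
Since $\alpha\geq5$, we have $u\not\equiv\pm1\pmod\alpha$. So $f(y_1)-f(y_2)$ is not the zero function, by Lemma \ref{lem:independent}. It has mean zero, because $y_1$ and $y_2$ are both equidistributed on $\frac1\alpha\bZ/\bZ$. It therefore takes both signs.
\end{proof}

\section{Definite 4-manifolds.}\label{s:definite}

\subsection{A bound independent of the rank.}
The proof of Theorem \ref{thm:background}(3) in \cite{GW} uses a bound on the second Betti number. For our knots, Donaldson's theorem makes that bound unnecessary. The use of Donaldson's theorem to obstruct QA-ness goes back to \cite{Greene}.

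\begin{proposition}\label{prp:definite}
There is a constant $C'=C'(D)$ with the following property. If $Y=\pm\Br(K(p,q+1/m))$ bounds a negative definite $4$-manifold $W$ with $H_1(W)=0$, then $d(Y,\frkt)\geq-C'$ for all $\frkt$.
\end{proposition}

\begin{proof}
Resolving the first site corresponds to attaching a $2$-handle to $Y$ along $\lambda_1$, and yields $\pm\Br(T)\#(S^1\times S^2)$. Attaching a $3$-handle then gives a rational homology cobordism from $Y$ to $\pm L(m,1)$. Cap off this lens space with a negative definite plumbing $P$, which is either a disc bundle of Euler number $-m$ or a chain of $m-1$ spheres of square $-2$. For $m=1$ we take a ball. Together with $W$, this gives a closed negative definite manifold. Its intersection form is diagonal \cite{Donaldson}.

Reverse the sign of all forms, and let $\Lambda=H_2(W)$. This lattice has discriminant $D$. The generators of $H_2(P)$ involve at most $2m$ coordinates of the diagonal lattice. So the orthogonal complement of $H_2(P)$ has the form $\Lambda'=\bZ^r\oplus\Lambda''$, with $\rk\Lambda''\leq2m$. It contains $\Lambda$ with some finite index $\nu$, and $\nu^2\operatorname{disc}(\Lambda'')=D$. There are finitely many definite lattices of bounded rank and discriminant \cite{MH}, so there are finitely many possibilities for $\nu$ and $\Lambda''$.

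The first Chern classes of the extensions of $\frkt$ to $W$ form a coset of $2\Lambda$ in $\Lambda\otimes\bQ$. Let $\xi$ be a shortest vector in this coset, and let $\xi_1,\dots,\xi_r$ be its coordinates with respect to the standard basis $\varepsilon_1,\dots,\varepsilon_r$ of $\bZ^r$.

Fewer than $\nu$ of these coordinates satisfy $|\xi_a|>1$. Otherwise, by the pigeonhole principle in $\Lambda'/\Lambda$, some non-empty sum $x$ of the corresponding vectors $\operatorname{sign}(\xi_a)\varepsilon_a$ would lie in $\Lambda$, and $\xi-2x$ would be shorter than $\xi$. Moreover, $\nu\Lambda'\subset\Lambda$. So $|\xi_a|\leq\nu$ for every $a$, and the remaining component of $\xi$ is no longer than the covering radius of $2\nu\Lambda''$.

Hence $|\xi|^2\leq\rk\Lambda+4C'$, for a constant $C'$ depending only on $D$. Theorem \ref{thm:background}(1), applied to $W$ minus a ball, gives $4d(Y,\frkt)\geq\rk\Lambda-|\xi|^2\geq-4C'$.
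\end{proof}

\subsection{Conclusion of the argument.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the knots $K_j$ with $j\gg0$. They have determinant $D$. By Proposition \ref{prp:thin}, they are thin and share their invariants with the QA knot $K_0$. By Proposition \ref{prp:unbounded}, infinitely many of them are distinct. Since $d(-Y,\frkt)=-d(Y,\frkt)$, Propositions \ref{prp:unbounded} and \ref{prp:definite} give (1). Theorem \ref{thm:background}(2) then shows that $K_j$ is non-QA.

Suppose that $K_j$ is obtained from a QA link $L$ by a rational tangle replacement. Then $\Br(L)$ and $\Br(K_j)$ are two fillings of one rational homology solid torus. Remove its rational longitude from the circle of slopes. In the remaining line, join the two filling slopes by a monotone sequence in which consecutive slopes have distance one. Each step is a $2$-handle cobordism between rational homology spheres, and its sign depends only on the direction of travel. We obtain a definite cobordism from $\Br(L)$ to $\Br(K_j)$ built from $2$-handles. By Theorem \ref{thm:background}(2), $\Br(L)$ bounds a definite manifold of the same sign with $H_1=0$. The union of the two contradicts (1). This proves (2).

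For hyperbolicity we follow \cite{Kanenobu,GW}. By Schubert's results on bridge number \cite{Schubert} and Thurston's hyperbolization theorem, a non-trivial knot of bridge number at most $3$ is hyperbolic, a torus knot, or a connected sum of two $2$-bridge knots. Since $K_j$ is non-QA, it is neither a $2$-bridge knot nor a sum of two of them. A torus knot of bridge number $3$ has determinant $1$ or $3$. By (a), $K_j$ is therefore hyperbolic.
\end{proof}

The use of unbounded correction terms to obstruct a surgery description has precedents in \cite{HoffmanWalsh,Marengon}, which concern surgery on knots in $S^3$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $\alpha=5$ and $m=1$, and suppose that $K(p,q)$ is QA. Let $Y$ be its cover, and let $W$ be a negative definite filling with $H_1(W)=0$. The construction in Proposition \ref{prp:definite} closes up $W$ with a rational ball $Q$, and embeds $\Lambda$ in $\bZ^r$ with index $5$. Write
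\[ \Lambda=\{x\in\bZ^r: v\cdot x\equiv0\ (\mathrm{mod}\ 5)\},\qquad v\in\bZ^r-5\bZ^r.\]
For $l=1,\dots,4$, consider the vector with coordinates $2\{lv_a/5\}-1$, where braces denote the fractional part. It is a characteristic covector of $\Lambda$, and so determines some $\frkt_l\in\spinc(Y)$. Theorem \ref{thm:background}(1) gives
\[ d(Y,\frkt_l)\geq\sum_af(lv_a/5)\geq\frac4{25}.\]

The $\frkt_l$ represent the four orbits of the subgroup $\bZ^r/\Lambda\subset H^2(Y)$ that are not preserved by conjugation. This subgroup consists of classes that extend over $Q$. Those classes form a group of order $5$, Poincar\'e dual to the kernel of $H_1(Y)\to H_1(Q)$, and the kernel contains $\lambda_1$. Hence $\bZ^r/\Lambda$ is dual to $A=\langle\lambda_1\rangle$. By \eqref{e:affine}, $y_1$ identifies the five orbits with $\frac15\bZ/\bZ$, so the values $y_1(\frkt_l)$ are the four non-zero elements.

Both $y_1$ and $y_2$ vanish on the self-conjugate spin$^c$ structure, so Lemma \ref{lem:classes} gives $y_2=\pm2y_1$. Thus the pair $(f(y_1),f(y_2))$ takes both of the values $(\frac4{25},\frac6{25})$ and $(\frac6{25},\frac4{25})$ on the $\frkt_l$.

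The correction terms of $L(5,2)$ are $0$ and $\pm\frac25$, so those of $\Br(K(0,0))$ are at most $\frac45$. Now \eqref{e:formula} yields
\[ 4\leq20+4p+6q\qquad\text{and}\qquad4\leq20+6p+4q.\]
Applying the same argument to the mirror image $K(-p,-q)$ gives the upper bounds.
\end{proof}

\subsection{Closing remarks.}
Greene's conjecture remains open. Our argument does not cover a twist family in which infinitely many of the covers are L-spaces but the others are not. The hypothesis on all members enters through Theorem \ref{thm:planar}, which supplies the planar surfaces used in both \eqref{e:formula} and Proposition \ref{prp:redundant}.

Likewise, Theorem \ref{thm:sharp} shows that Theorem \ref{thm:main} is optimal only among L-space families. If $D$ is square-free, then $A=0$ by Lemma \ref{lem:homology}, and Proposition \ref{prp:redundant} shows that such a family contains just finitely many links. We do not know whether some other construction yields infinitely many thin knots of one square-free determinant.

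\end{document}
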